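\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tmix}{t_{\textsc{mix}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of cutoff for non-backtracking walks]{A short proof of cutoff for non-backtracking random walks on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Hamou and Salez proved that the non-backtracking random walk on a sparse random graph with prescribed degrees exhibits cutoff from the worst starting point, with a Gaussian profile. We give a short proof of their theorem, under its original hypotheses. A telescoping sum bounds the probability that two independent walks end at the same place, and this bound is made uniform in the starting point by deleting polylogarithmically many edges. The only results used without proof are the inequalities of Markov, Cauchy--Schwarz and Berry--Esseen.
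\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let each element $v$ of a finite set $V$ carry $\deg(v)$ \emph{half-edges}, and suppose that their total number $N$ is even. We write $\cX$ for the set of half-edges and $[x]$ for the vertex that carries $x\in\cX$. Distinct half-edges at the same vertex are \emph{neighbours}, so that $x$ has $\deg(x):=\deg([x])-1$ neighbours. A \emph{pairing} $\pi$ is a partition of $\cX$ into pairs $\{x,\pi(x)\}$. Reading each pair as an edge produces a multigraph on $V$.

The \emph{non-backtracking random walk} (\textsc{nbrw}) is the Markov chain on $\cX$ that jumps from $x$ to a uniform neighbour of $\pi(x)$. Its transition matrix is
\[
P(x,y)=\frac{1}{\deg(y)}\,\mathbf 1_{\{y\text{ is a neighbour of }\pi(x)\}},
\]
which is doubly stochastic. The total-variation distance to the uniform law, from a given start and from the worst start, is
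\[
\cD_x(t):=\sum_{y\in\cX}\Big(\frac1N-P^t(x,y)\Big)_+,\qquad \cD(t):=\max_{x\in\cX}\cD_x(t).
\]
These functions of $t$ are non-increasing. We set $\tmix(\varepsilon):=\inf\{t\colon\cD(t)<\varepsilon\}$.

\subsection{Result}
We work in the \emph{configuration model}, where $\pi$ is uniformly random, along a sequence of degree sequences with $N\to\infty$. We assume that
\begin{equation}\label{assume:deg}
\min_{v\in V}\deg(v)\geq 3\qquad\text{and}\qquad \Delta:=\max_{v\in V}\deg(v)=N^{o(1)}.
\end{equation}
Let $\mu$, $\sigma^2$ and $\varrho$ be the mean, variance and third absolute central moment of the logarithmic degree of a uniform half-edge:
\[
\mu:=\frac1N\sum_{x\in\cX}\log\deg(x),\qquad
\sigma^2:=\frac1N\sum_{x\in\cX}(\log\deg(x)-\mu)^2,
\]
\[
\varrho:=\frac1N\sum_{x\in\cX}|\log\deg(x)-\mu|^3.
\]
They are required to satisfy
\begin{equation}\label{assume:sigma}
\frac{\sigma^2}{\mu^3}\gg\frac{(\log\log N)^2}{\log N}\qquad\text{and}\qquad\frac{\sigma^3}{\varrho\sqrt\mu}\gg\frac1{\sqrt{\log N}}.
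\end{equation}
The location, width and shape of the cutoff are given by
\[
t_\star:=\frac{\log N}{\mu},\qquad \omega_\star:=\sqrt{\frac{\sigma^2\log N}{\mu^3}},\qquad
\Phi(\lambda):=\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-u^2/2}\,{\rm d}u.
\]

\begin{theorem}[Ben-Hamou and Salez \cite{BS}]\label{thm:main}
Assume \eqref{assume:deg} and \eqref{assume:sigma}. If $\lambda\in\R$ is fixed and $t=t_\star+\lambda\omega_\star+o(\omega_\star)$ is an integer, then $\cD(t)\xrightarrow{\PP}\Phi(\lambda)$. Consequently, for each $0<\varepsilon<1$,
\[
\frac{\tmix(\varepsilon)-t_\star}{\omega_\star}\xrightarrow{\ \PP\ }\Phi^{-1}(\varepsilon).
\]
\end{theorem}

\subsection{Comments}
Our contribution is a new proof of the upper bound on $\cD(t)$, which is the hard part of the theorem. The proof in \cite{BS} reduces the problem to half-edges with tree-like neighbourhoods, and then bounds $P^t(x,y)$ from below for pairs of such half-edges. For each pair it grows two polynomially large trees, in decreasing order of weight. The mass lost in this exploration is controlled by Freedman's martingale inequality \cite{Freedman} and two moment estimates. The edges joining the trees are controlled by a concentration inequality for random pairings, derived from Stein's method \cite{Chatterjee}.

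Here no tree is grown, and no concentration inequality or spectral gap is invoked. We only follow walks, which never reveal more than $O(\log^3N)$ edges in total. One elementary lemma (Lemma~\ref{lm:deletion}) converts expectations into bounds that hold for all starting points at once. We do not recover the entrywise lower bound on $P^t$ that \cite{BS} obtains as an intermediate step, since the theorem does not need it.

\subsection{Related work}
Cutoff on random regular graphs is due to Lubetzky and Sly \cite{LS}. For irregular degrees, cutoff for the \textsc{nbrw} was proved independently in \cite{BS} and by Berestycki, Lubetzky, Peres and Sly \cite{BLPS}; the Gaussian profile is from \cite{BS}. Related models are treated in \cite{BH,BCS}. For the simple random walk, \cite{BLPS} and \cite{BHLP} combine a truncated exploration with the spectral gap. Short entropic arguments are available for Ramanujan graphs \cite{Ozawa} and have been extended to long-range expanders \cite{Altschuler}, but these concern regular graphs.

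Several of our ingredients are borrowed. The lower bound, its coupling and the truncation of paths by weight come from \cite{BS}. So does the device of bounding a power of a quenched probability by running many walks. Lemma~\ref{lm:thin} is a variant of the fact, used in \cite{LS,BS}, that small balls contain at most one cycle. Revealing a random graph along a closed walk goes back to Broder and Shamir \cite{BrS}. Second moments restricted to typical trajectories are a standard route to cutoff; see for instance Hermon and Olesker-Taylor \cite{HO}. Finally, Lemma~\ref{lm:deletion} adapts the \emph{deletion method} of R\"odl and Ruci\'nski \cite{RR} and Janson and Ruci\'nski \cite{JR}, designed for upper tails of subgraph counts. We are not aware of an earlier use of that method for worst-case mixing. That use, together with the two-walk estimate of Lemma~\ref{lm:two}, is what shortens the proof.

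\section{Proof outline}

From now on, $\lambda$ is fixed and $t=t_\star+\lambda\omega_\star+o(\omega_\star)$. We first note that
\begin{equation}\label{scales}
\log\log N\ll\omega_\star\ll t_\star\leq\frac{\log N}{\log 2}.
\end{equation}
The first relation is in \eqref{assume:sigma}, and the last follows from $\mu\geq\log2$. For the middle one, $\sigma^2\leq\mu\log\Delta$ gives $(\omega_\star/t_\star)^2\leq\log\Delta/\log N\to0$. We shall prove
\begin{align}
\EE[\cD(t)]&\geq\Phi(\lambda)-o(1),\label{lower}\\
\cD(t)&\leq\Phi(\lambda)+o_\PP(1).\label{upper}
\end{align}
Since $\cD(t)$ is bounded, \eqref{upper} gives $\EE[(\cD(t)-\Phi(\lambda))_+]\to0$, and then \eqref{lower} gives $\EE|\cD(t)-\Phi(\lambda)|\to0$. The statement on $\tmix$ follows by applying this with $\lambda=\Phi^{-1}(\varepsilon)\pm\delta$, for arbitrary $\delta>0$, and using the monotonicity of $\cD$.

Here is the idea behind \eqref{upper}. Trajectories from $x$ whose individual probability is well below $1/N$ have total mass $p\approx1-\Phi(\lambda)$. Let $q$ be their contribution to $P^t(x,\cdot)$. If $N\sum_yq(y)^2\leq p^2+o(1)$, then $q$ is close to $p$ times the uniform law by Cauchy--Schwarz, and so $\cD_x(t)\leq1-p+o(1)$. Now $\sum_yq(y)^2$ is the probability that two independent walks follow such trajectories and end together. Its expectation is estimated by summing over the time at which they merge.

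To cover every $x$, we need this bound to fail with probability $o(1/N)$, which an expectation does not provide. However, the expectation bound survives conditioning on a small set $H$ of edges, provided that we only count walks that stay away from $H$ after their first few steps. By iterating this fact, we show that with overwhelming probability the bound holds after discarding the trajectories that meet \emph{some} small set $H$. The discarded mass is negligible whatever $H$ is, because after $O(\log\log N)$ steps the walk is unlikely to be at any given vertex.

\section{The lower bound}\label{sec:lower}

We begin with notation that is used throughout. A \emph{partial pairing} $H$ is a set of disjoint pairs of half-edges, and $V(H)$ is the set of vertices carrying these half-edges. Fix $x\in\cX$. Under $\PP_H$, the pairing $\pi$ is uniform among those that contain $H$. Given $\pi$, the processes $X=(X_0,\dots,X_t)$ and $Y=(Y_0,\dots,Y_t)$ are independent \textsc{nbrw}s started at $x$. Thus $\PP_\emptyset$ is the annealed law and $\PP_\pi$ is the quenched law. The $k$th step of $X$ traverses the pair $\{X_{k-1},\pi(X_{k-1})\}$. We regard these pairs as part of the trajectory, and denote their set by $E(X)$.

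Given $\pi$, a prescribed trajectory has probability $\prod_{k\geq1}1/\deg(X_k)$ if its pairs belong to $\pi$, and $0$ otherwise. Therefore, conditionally on any number of steps of any number of walks, $\pi$ is uniform among the pairings that contain $H$ and the pairs traversed so far. We call these pairs, and their half-edges, \emph{revealed}. In particular, when a walk stands at an unrevealed half-edge, the partner of that half-edge is uniform among the other unrevealed ones.

\begin{lemma}[Coupling]\label{lm:coupling}
Let $\tau$ be the first time at which $X$ is at a half-edge not paired by $H$. Under $\PP_H$, one can couple $X$ with independent uniform half-edges $X_1^\star,\dots,X_t^\star$ so that, outside an event of probability at most $t(2|H|+t)\Delta/N$,
\[
X_k=X_k^\star\quad\text{and}\quad[X_k]\notin V(H)\cup\{[X_0],\dots,[X_{k-1}]\}\qquad\text{for all }\tau<k\leq t.
\]
\end{lemma}

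\begin{proof}
Independently for each $k$, draw a uniform half-edge $\xi_k$ and a uniform neighbour $X_k^\star$ of $\xi_k$. Then $X_k^\star$ is uniform as well. If $X_{k-1}$ and $\xi_k$ are distinct and unrevealed, perform step $k$ by setting $\pi(X_{k-1})=\xi_k$ and $X_k=X_k^\star$. Otherwise, perform it with independent randomness. This gives $X$ the correct law.

By a union bound, outside an event of the stated probability we have $[\xi_k]\notin V(H)\cup\{[X_0],\dots,[X_{k-1}]\}$ for all $k\leq t$. In that case, a step from an unrevealed half-edge leads to $X_k^\star$, which is again unrevealed. Since $X_\tau$ is unrevealed, the claim follows.
\end{proof}

Put $S_j:=\sum_{k=1}^j\log\deg(X_k^\star)$. The Berry--Esseen inequality \cite[XVI.5]{Feller} states that, for an absolute constant $C$ and all $a\in\R$,
\[
\Big|\PP(S_j\geq a)-\Phi\Big(\frac{a-\mu j}{\sigma\sqrt j}\Big)\Big|\leq\frac{C\varrho}{\sigma^3\sqrt j}.
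\]
For $j\sim t_\star$, the right-hand side tends to $0$ by \eqref{assume:sigma}. Using \eqref{scales} and $\sigma\sqrt{t_\star}=\mu\omega_\star\gg\log\log N$, we deduce that
\begin{equation}\label{clt}
\PP(S_j\geq a)\to1-\Phi(\lambda)\qquad\text{if}\quad|j-t|+|a-\log N|=O(\log\log N).
\end{equation}

We can now prove \eqref{lower}. Call $X$ \emph{heavy} if $\prod_{k=1}^t\deg(X_k)<N/\log N$. Given $\pi$, each endpoint $y$ of a heavy trajectory has $P^t(x,y)>(\log N)/N$, so there are at most $N/\log N$ such endpoints. Comparing the masses that $P^t(x,\cdot)$ and the uniform law give to them, we get
\[
\cD(t)\geq\PP_\pi(X\text{ is heavy})-\frac1{\log N}.
\]
By Lemma~\ref{lm:coupling} with $H=\emptyset$ and by \eqref{clt}, the expectation of the right-hand side tends to $\Phi(\lambda)$.

\section{The upper bound}

We use the parameters
\[
s:=\lceil5\log_2\log N\rceil,\qquad\eta:=2^{3-s},\qquad m:=\lceil(\log N)^2\rceil,\qquad L:=2mt.
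\]
By \eqref{scales}, we have $2s<t\leq2\log N$ for large $N$. Hence $L=O(\log^3N)$ and $tL\eta=o(1)$. By \eqref{clt},
\[
p:=\PP(S_{t-2s}\geq\log N)\longrightarrow1-\Phi(\lambda).
\]
Given a partial pairing $H$, we say that the trajectory $X$ is
\begin{itemize}
\item \emph{light} if $\prod_{k=s+1}^{t-s}\deg(X_k)\geq N$;
\item \emph{$H$-fresh} if $[X_k]\notin V(H)\cup\{[X_0],\dots,[X_{k-1}]\}$ for all $s<k\leq t$;
\item \emph{$H$-good} if it is both light and $H$-fresh.
\end{itemize}
A pairing is \emph{thin} if, from every starting half-edge and for every $v\in V$, the walk has probability at most $\eta$ of being at the vertex $v$ at time $s$. By the Markov property, a thin pairing satisfies
\begin{equation}\label{thin}
\PP_\pi([X_k]=v)\leq\eta\qquad\text{for all }k\geq s\text{ and }v\in V.
\end{equation}
A partial pairing is \emph{tame} if it has at most $L$ pairs and is contained in some thin pairing. Subsets of tame partial pairings are tame.

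The upper bound rests on four lemmas. All $o(1)$ terms in them are uniform in $x$ and $H$.

\begin{lemma}[Spreading]\label{lm:thin}
The uniform pairing is thin with probability $1-o(1)$.
\end{lemma}

\begin{lemma}[One walk]\label{lm:one}
If $H$ is tame, then
\[
\PP_H(X\text{ is light})=p+o(1)\qquad\text{and}\qquad\PP_H(X\text{ is $H$-fresh})=1-o(1).
\]
\end{lemma}

\begin{lemma}[Two walks]\label{lm:two}
For every partial pairing $H$,
\[
\PP_H\big(X\text{ and }Y\text{ are $H$-good},\ X_t=Y_t,\ H\cup E(X)\text{ is tame}\big)\leq\frac{p^2+o(1)}N.
\]
\end{lemma}

\begin{lemma}[Deletion]\label{lm:deletion}
Fix $x\in\cX$ and $a,b>0$. For each partial pairing $H$, let $A_H$ be an event determined by the trajectories $X,Y$, such that
\[
\PP_H\big(A_H\cap\{H\cup E(X)\cup E(Y)\text{ is tame}\}\big)\leq a.
\]
Then the uniform pairing $\pi$ satisfies
\[
\PP\big(\pi\text{ is thin, and }\PP_\pi(A_H)>b\text{ for all }H\subseteq\pi\text{ with }|H|\leq L\big)\leq(a/b)^m.
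\]
\end{lemma}

We first deduce \eqref{upper}. Fix $\varepsilon>0$ and take $N$ large. By Lemma~\ref{lm:two}, we may apply Lemma~\ref{lm:deletion} with
\[
A_H=\{X\text{ and }Y\text{ are $H$-good},\ X_t=Y_t\},\qquad a=\frac{p^2+\varepsilon}N,\qquad b=\frac{p^2+2\varepsilon}N.
\]
Since $H$-good trajectories are $\emptyset$-good, Lemma~\ref{lm:one} lets us apply it also with
\[
A_H=\{X\text{ is not $\emptyset$-good}\},\qquad a=1-p+\varepsilon,\qquad b=1-p+2\varepsilon,
\]
where the event does not depend on $H$. In both cases,
\[
(a/b)^m\leq\Big(\frac{1+\varepsilon}{1+2\varepsilon}\Big)^m=o\Big(\frac1N\Big).
\]
Take a union bound over $x$ and use Lemma~\ref{lm:thin}. With probability $1-o(1)$, the pairing $\pi$ is thin, and for every $x\in\cX$ there is a set $H\subseteq\pi$ with $|H|\leq L$ such that
\[
N\sum_{y\in\cX}q(y)^2\leq p^2+2\varepsilon\qquad\text{and}\qquad\PP_\pi(X\text{ is $\emptyset$-good})\geq p-2\varepsilon,
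\]
where $q(y):=\PP_\pi(X\text{ is $H$-good},\ X_t=y)$.

Fix such $\pi$, $x$ and $H$. A trajectory that is $\emptyset$-good but not $H$-good visits $V(H)$ after time $s$. By \eqref{thin}, this has probability at most $2tL\eta\leq\varepsilon$. Thus $\sum_yq(y)\geq p-3\varepsilon$, and Cauchy--Schwarz gives
\[
\Big(\sum_{y\in\cX}\Big|q(y)-\frac pN\Big|\Big)^2\leq N\sum_{y\in\cX}q(y)^2-2p\sum_{y\in\cX}q(y)+p^2\leq8\varepsilon.
\]
Since $P^t(x,y)\geq q(y)$, we conclude that
\[
\cD_x(t)\leq\sum_{y\in\cX}\Big(\frac1N-q(y)\Big)_+\leq1-p+\sqrt{8\varepsilon}.
\]
This holds for all $x$ simultaneously, and $\varepsilon$ is arbitrary, so \eqref{upper} follows.

\begin{remark}
Condition \eqref{assume:sigma} serves only to identify the limit of $p$. The argument shows that $\cD(t)\leq\PP(S_{t-2s}<\log N)+o_\PP(1)$ whenever $2s<t\leq2\log N$ and all vertex degrees lie between $3$ and $N^{1/3}$.
\end{remark}

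\section{Proof of Lemma \ref{lm:thin}}

In a connected multigraph with at most one cycle, there are at most three non-backtracking paths with given length and given end vertices. Indeed, at most one such path uses no edge of the cycle, as the other edges form a forest. Any other must go straight to the cycle, turn around it in a fixed direction, and go straight to its end, so it is determined by that direction.

Fix $x$ and run four independent walks of $s$ steps from it. Let $F$ be the event that the edges they traverse contain more than one cycle. Generate the walks one after the other. The traversed graph stays connected, and a step closes a cycle only if it reveals a new pair that lands on an already visited vertex. Each of the $4s$ steps does so with conditional probability at most $4s\Delta/(N-8s)$. As $F$ requires two such steps,
\[
\PP(F)\leq(4s)^2\Big(\frac{4s\Delta}{N-8s}\Big)^2=N^{-2+o(1)}.
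\]

Now suppose that $\pi$ satisfies $\PP_\pi([X_s]=v)>\eta$ for some $v$. Each route $(X_0,\dots,X_{s-1})$ has probability at most $2^{1-s}=\eta/4$. So each of the four walks has conditional probability at least $\eta/4$ of reaching $v$ by a route that the previous ones did not take. By the first paragraph, four distinct routes force $F$, whence $\PP(F\,|\,\pi)\geq(\eta/4)^4$. By Markov's inequality, such pairings have probability at most $(4/\eta)^4\,\PP(F)=N^{-2+o(1)}$. A union bound over $x$ completes the proof. \qed

\section{Proof of Lemma \ref{lm:one}}

Let $\pi_0$ be a thin pairing containing $H$, and let $\tau$ be as in Lemma~\ref{lm:coupling}. The event $\{\tau\geq s\}$ says that the first $s$ steps use only pairs of $H$. It therefore has the same probability under $\PP_H$ as under $\PP_{\pi_0}$, and it implies $[X_s]\in V(H)$. Hence
\[
\PP_H(\tau\geq s)\leq2L\eta=o(1).
\]
By Lemma~\ref{lm:coupling}, outside an event of probability $2L\eta+t(2L+t)\Delta/N=o(1)$, the walk is $H$-fresh and $X_k=X_k^\star$ for all $s<k\leq t$. Both claims follow. \qed

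\section{Proof of Lemma \ref{lm:two}}

Condition on $X$, and assume that $X$ is $H$-good and that $H':=H\cup E(X)$ is tame. The conditional law of $(\pi,Y)$ is then given by $\PP_{H'}$. Let
\[
r_k:=\prod_{j=k+1}^t\frac1{\deg(X_j)}
\]
be the probability that a walk located at $X_k$ at time $k$ follows $X$ until time $t$. Then $r_t=1$ and $r_{t-s}\leq2^{-s}$. Since $X$ is light, we also have $r_s\leq2^{-s}/N$.

Suppose that $Y$ is $H$-good and $Y_t=X_t$. One possibility is that $Y_j=X_j$ for all $s\leq j\leq t$, which has probability at most $r_s$. Otherwise, for some $s<k\leq t$, the following event occurs:
\[
M_k:=\{Y\text{ is $H$-good},\ Y_{k-1}\neq X_{k-1},\ Y_j=X_j\text{ for all }k\leq j\leq t\}.
\]

The key point is that on $M_k$, the $k$th step of $Y$ traverses an unrevealed pair. To see this, let $v:=[X_k]=[Y_k]$. Both walks are $H$-fresh, so $v\notin V(H)$, the walk $X$ visits $v$ only at time $k$, and $Y$ does not visit $v$ before time $k$. Hence, after $k-1$ steps of $Y$, no half-edge at $v$ is revealed apart from $\pi(X_{k-1})$ and possibly $X_k$. The half-edge $\pi(Y_{k-1})$ is a neighbour of $Y_k=X_k$, and it differs from $\pi(X_{k-1})$ because $Y_{k-1}\neq X_{k-1}$. So it is unrevealed, and so is its partner $Y_{k-1}$.

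Thus $M_k$ requires that $Y_{k-1}$ be unrevealed, that it get paired with one of the $\deg(X_k)-1$ neighbours of $X_k$ other than $\pi(X_{k-1})$, and that $Y$ then choose $X_k,\dots,X_t$ in turn. Given the first $k-1$ steps of $Y$, this has probability at most
\[
\frac{\deg(X_k)-1}{N'}\,r_{k-1}=\frac{r_k-r_{k-1}}{N'},\qquad\text{where }N':=N-2L-2t\sim N.
\]
When $k>t-s$, the event $M_k$ also requires that $Y$ be light, which is decided by its first $k-1$ steps. Summing separately over $k\leq t-s$ and $k>t-s$, we obtain two telescoping sums:
\begin{align*}
\PP_{H'}(Y\text{ is $H$-good},\ Y_t=X_t)
&\leq r_s+\frac{r_{t-s}-r_s}{N'}+\PP_{H'}(Y\text{ is light})\,\frac{r_t-r_{t-s}}{N'}\\
&\leq\frac{p+o(1)}N.
\end{align*}
The last line uses Lemma~\ref{lm:one} for $H'$.

It remains to average over $X$. If $H$ is not tame, then our assumptions on $X$ never hold. If $H$ is tame, they hold with probability at most $p+o(1)$, by Lemma~\ref{lm:one} again. \qed

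\section{Proof of Lemma \ref{lm:deletion}}

Given the uniform pairing $\pi$, run $m$ independent copies $(X^i,Y^i)_{1\leq i\leq m}$ of $(X,Y)$. Set
\[
H_0:=\emptyset,\qquad H_i:=H_{i-1}\cup E(X^i)\cup E(Y^i).
\]
Let $B$ be the event that, for every $1\leq i\leq m$, the couple $(X^i,Y^i)$ realises $A_{H_{i-1}}$ and $H_i$ is tame. We estimate its probability in two ways.

Given the first $i-1$ couples, $(\pi,X^i,Y^i)$ has law $\PP_{H_{i-1}}$. The hypothesis therefore gives $\PP(B)\leq a^m$.

Now fix a thin pairing $\pi$ such that $\PP_\pi(A_H)>b$ for all $H\subseteq\pi$ with $|H|\leq L$. Each $H_i$ is a subset of $\pi$ with at most $2mt=L$ pairs, so it is tame. Moreover, given the previous couples, the $i$th one realises $A_{H_{i-1}}$ with probability at least $b$. Hence $\PP(B\,|\,\pi)\geq b^m$. By Markov's inequality, the set of such pairings has probability at most $(a/b)^m$. \qed

\end{document}
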